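\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\oo}{\mathrm o}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}
\title{Hypersurfaces with finitely many Ulrich ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the hypersurface singularities with only finitely many Ulrich ideals over an algebraically closed field of arbitrary characteristic. In dimension at least two they are exactly those of finite CM-representation type. In dimension one there is an explicit list of further curves. The singular hypersurfaces with no Ulrich ideal are the plane branches with value semigroup $\langle3,5\rangle$, $\langle5,7\rangle$, $\langle5,9\rangle$, $\langle7,11\rangle$ or $\langle7,13\rangle$.
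\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to decide which hypersurface singularities have only finitely many Ulrich ideals, and which have none. These ideals were introduced by Goto, Ozeki, Takahashi, Watanabe and Yoshida \cite{GOTWY}, and we first recall their definition.

\begin{defn}
Let $(A,\m)$ be a Cohen--Macaulay local ring, and let $I$ be an $\m$-primary ideal having a parameter ideal $Q\subseteq I$ as a reduction. Then $I$ is called an \emph{Ulrich ideal} if $I^2=QI$ and $I/I^2$ is free over $A/I$. We exclude parameter ideals throughout, and write $\X_A$ for the set of the remaining Ulrich ideals.
\end{defn}

By \cite[Theorem 1.5]{GOTWY}, the set $\X_A$ is finite whenever $A$ has finite CM-representation type. For the simple singularities, $\X_A$ is computed in \cite[Theorem 1.7]{GOTWY} and \cite{GOTWY2,GOTWY3}. Isobe \cite{I} characterized the Ulrich ideals of a hypersurface by an equation (Theorem \ref{isobe} below), which he solved for some nonreduced plane curves. Endo and Goto \cite{EG} determined $\X_A$ for $k[[t^3,t^\ell]]$ and $k[[t^4,t^{13}]]$, and Endo, Goto, Iai and Matsuoka \cite{EGIM} did so for $k[[t^5,t^{11}]]$. Okuma, Watanabe and Yoshida \cite[Section 7]{OWY} treated the simple elliptic singularities. Infinite families of Ulrich ideals occur in all of these last four papers, but, as far as we know, no general criterion for $\X_A$ to be finite or empty has been given, even for plane curves.

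Let $k$ be an algebraically closed field of any characteristic, and let $A=k[[x_0,\dots,x_d]]/(f)$ be a hypersurface of multiplicity $e\ge2$. Our first result is the converse of \cite[Theorem 1.5]{GOTWY}.

\begin{thm}[\,=\,Theorem \ref{high}]\label{A}
Let $d\ge2$. Then $\X_A$ is finite if and only if $A$ has finite CM-representation type.
\end{thm}

Neither hypothesis can be dropped. Example \ref{ci} shows that the statement fails in every positive dimension for complete intersections of codimension two. It also fails for plane curves, and there we find all the exceptions.

For coprime integers $1<p<q$, let $[p,q]$ stand for an arbitrary series of the form
$$
\alpha x^p+\beta y^q+\sum_{iq+jp>pq}c_{ij}x^iy^j\in k[[x,y]]\qquad(\alpha\beta\ne0).
$$
Such a series is irreducible, with value semigroup $\langle p,q\rangle$. In a product all factors refer to the same variables, and $[2,3]^2$ means the square of one series.

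\begin{defn}\label{exc}
A series $f\in k[[x,y]]$ is \emph{exceptional} if, in suitable variables, it has one of the following forms.
\begin{enumerate}[\rm(1)]
\item $x^2y$.
\item $[5,7]$, \ $[5,9]$, \ $[2,3][3,4]$, \ $[2,3][3,8]$, \ $x^2[3,5]$, \ $y^2[3,5]$.
\item $[7,11]$, \ $[7,13]$, \ $[4,5][3,8]$, \ $[4,7][3,8]$, \ $[2,3]^2[3,5]$.
\item $[3,4][4,7]$, where $\ch k=2$ and neither $x^5y^3$ nor $x^3y^6$ occurs in $f$.
\end{enumerate}
\end{defn}

\begin{thm}[\,=\,Theorems \ref{nec} and \ref{suf}]\label{B}
Let $d=1$. Then $\X_A$ is finite if and only if $A$ has finite CM-representation type or $f$ is exceptional. Suppose that $f$ is exceptional. If $f$ is irreducible, then $\X_A=\emptyset$. Otherwise $f=gh$ with coprime nonunits $g,h$, and $\X_A=\{(g,h)A\}$.
\end{thm}

According to \cite[Theorem 6.7]{GOTWY}, the ring $k[[t^p,t^q]]$ has an Ulrich ideal \emph{generated by monomials} exactly when $pq$ is even. Without that restriction the answer is quite different.

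\begin{thm}[\,=\,Theorem \ref{empty} and Corollary \ref{semi}]\label{Cthm}
One has $\X_A=\emptyset$ if and only if $A$ is a one-dimensional domain whose value semigroup is one of
$$
\langle3,5\rangle,\quad\langle5,7\rangle,\quad\langle5,9\rangle,\quad\langle7,11\rangle,\quad\langle7,13\rangle.
$$
Over an arbitrary field $K$, these are also the only semigroups $\langle p,q\rangle$ with $1<p<q$ for which $K[[t^p,t^q]]$ has no Ulrich ideal.
\end{thm}

Theorem \ref{A} is close in spirit to the theorem of Buchweitz, Greuel and Schreyer \cite{BGS} that a nonsimple $f$ lies in $J^2$ for infinitely many ideals $J$, and for double points we follow their idea. In higher multiplicity, however, $J$ has to be a parameter ideal with $f$ a \emph{minimal generator} of $J^2$. This imposes a parity condition, and parity is what produces the exceptions.

The paper has six sections. In Section \ref{arcs} we construct Ulrich ideals from smooth and cuspidal arcs along which $f$ has even order. Section \ref{dim2} proves Theorem \ref{A}. In Section \ref{curves} we find the plane curves for which these constructions give only finitely many ideals, and in Section \ref{except} we determine all the Ulrich ideals of the exceptional curves. Section \ref{none} contains Theorem \ref{Cthm} and the example of codimension two.

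Unless otherwise stated, $k$ is algebraically closed, $(S,\n)$ is a power series ring over $k$ in $d+1\ge2$ variables, $0\ne f\in\n^2$, $A=S/(f)$, and $e=\ord f$.

\section{Ulrich ideals and arcs}\label{arcs}

In this section we collect the constructions of Ulrich ideals to be used later. The starting point is the following result, which holds for any regular local ring $S$ of dimension $d+1\ge2$.

\begin{thm}[{\cite[Theorem 1.1]{I}}]\label{isobe}
The set $\X_A$ consists of the ideals $J/(f)$, where $J=(a_1,\dots,a_d,b)$ is a parameter ideal of $S$ and $f=\varepsilon b^2+\sum_ia_ih_i$ for a unit $\varepsilon$ and elements $h_i\in J$.
\end{thm}

Let $\U(f)$ be the set of parameter ideals $J$ of $S$ with $f\in J^2\setminus\n J^2$. The space $J^2/\n J^2$ consists of the quadratic forms in the generators of $J$. Hence, for $J\in\U(f)$, a general system of generators gives an expression as in Theorem \ref{isobe}. Thus $J\mapsto J/(f)$ is a bijection $\U(f)\to\X_A$.

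An \emph{arc} is a local $k$-algebra map $\gamma\colon S\to k[[t]]$, and we put $\oo_\gamma(g)=\ord\gamma(g)$. The arc is \emph{smooth} if it is surjective. In that case we call $\Ker\gamma+\n^2$ its \emph{direction}. Given positive integral weights $w$ on the variables, $w(g)$ denotes the weighted order of $g$ and $\ini_w(g)$ its initial form. When all weights are one we write $\ini(g)$.

\begin{lem}\label{basic}
Let $\gamma$ be an arc with kernel $(a_1,\dots,a_d)$ whose image contains $t^ck[[t]]$. Suppose that $f=\varepsilon b^2+\sum_ia_ih_i$, where $\varepsilon$ is a unit, $0<n=\oo_\gamma(b)<\infty$, and $\oo_\gamma(h_i)\ge n+c$ for all $i$. Then $J=(a_1,\dots,a_d,b)$ belongs to $\U(f)$, and $\oo_\gamma(g)\ge n$ for all $g\in J$.
\end{lem}

\begin{proof}
The ideal $J$ is $\n$-primary, and $\gamma(h_i)\in\gamma(b)t^ck[[t]]\subseteq\gamma(bS)$ gives $h_i\in J$.
\end{proof}

\begin{lem}\label{smooth}
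Write $S=k[[x_1,\dots,x_d,y]]$, and put $w_j(x_i)=j$, $w_j(y)=1$. Suppose that $w_j(f)=2n$ with $n\ge j$. Then
$$J_\lambda=(x_1-\lambda_1y^j,\dots,x_d-\lambda_dy^j,y^n)\in\U(f)$$
for general $\lambda\in k^d$. If $n>j$, then $\U(f)$ is infinite.
\end{lem}

\begin{proof}
Put $a_i=x_i-\lambda_iy^j$. For general $\lambda$ we have $f=\varepsilon y^{2n}+\sum_ia_ih_i$ with $\varepsilon$ a unit and $w_j(h_i)\ge2n-j\ge n$. So Lemma \ref{basic} applies with $c=0$. If $n>j$, then $y^j\notin J_\lambda$, and the $J_\lambda$ are pairwise distinct.
\end{proof}

We say that $f$ is \emph{odd} if $\oo_\gamma(f)$ is odd or infinite for every smooth arc $\gamma$.

\begin{prop}\label{odd}
Let $e$ be odd, and let $\gamma$ be a smooth arc with $\oo_\gamma(f)$ finite and even. Then there is $J\in\U(f)$ such that $J+\n^2$ is the direction of $\gamma$. If $e\ge5$, then $\U(f)$ is infinite.
\end{prop}

\begin{proof}
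Choose the variables so that $\Ker\gamma=(x_1,\dots,x_d)$, and put $\omega_j=w_j(f)$. This is a minimum of nondecreasing linear functions of $j$, so the differences $\omega_{j+1}-\omega_j$ are nonnegative and nonincreasing. We have $\omega_1=e$ and $\omega_j=\oo_\gamma(f)$ for $j\gg0$. Let $j\ge2$ be the least index for which $\omega_j$ is even, say $\omega_j=2n$. The last difference before $j$ is odd, so the earlier ones are even and positive. Hence $2n\ge e+2(j-2)+1=2j+e-3$, and Lemma \ref{smooth} gives both assertions.
\end{proof}

A \emph{simple zero} of a polynomial is a zero at which some partial derivative does not vanish.

\begin{lem}\label{zero}
Let $w$ be weights with values in $\{1,2\}$, and put $F=\ini_w(f)$. Let $P\in k^{d+1}$, and assume that the vector $P'$ obtained from $P$ by setting the coordinates of weight two to zero is nonzero.
\begin{enumerate}[\rm(1)]
\item If $F(P)\ne0$, then $\oo_\gamma(f)=w(f)$ for a smooth arc $\gamma$ tangent to $P'$.
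\item If $P$ is a simple zero of $F$, then $\oo_\gamma(f)=w(f)+1$ for a smooth arc $\gamma$ tangent to $P'$.
\end{enumerate}
In particular, if $f$ is odd and some weight is one, then $w(f)$ is odd and $F$ has no simple zero $P$ with $P'\ne0$.
\end{lem}

\begin{proof}
Take $\gamma(x_i)=t^{w(x_i)}(P_i+\mu_it)$. The coefficient of $t^{w(f)}$ in $\gamma(f)$ is $F(P)$. The next coefficient is $\sum_i\mu_i(\partial F/\partial x_i)(P)$ plus a constant independent of $\mu$.
\end{proof}

We now turn to cuspidal arcs.

\begin{lem}\label{cusp}
Write $S=k[[x,y,z_1,\dots,z_{d-1}]]$. Let $q\ge3$ be odd, and put $w(x)=q$, $w(y)=2$, $w(z_i)=q+1$. Suppose that $w(f)=2n$ with $n\ge3q-1$. If $\ch k=2$, assume also that some monomial of $\ini_w(f)$ has odd degree in $y$. Then $\U(f)$ is infinite.
\end{lem}

\begin{proof}
Put $F=\ini_w(f)$. For general $(\lambda,\mu)\in k^\times\times k^{d-1}$ we have $F(\lambda,1,\mu)\ne0$, and in characteristic two also $(\partial F/\partial y)(\lambda,1,\mu)\ne0$. Consider the arc
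$$
\gamma(x)=\lambda t^q,\quad\gamma(y)=t^2Y,\quad\gamma(z_i)=\mu_it^{q+1}\qquad(Y\in1+tk[[t]]).
$$
If $\ch k\ne2$, take $Y=1$. If $\ch k=2$, use Hensel's lemma to choose $Y$ with $\gamma(f)=F(\lambda,1,\mu)t^{2n}$. In both cases $\gamma(f)$ is the square of a series of order $n$.

Every $b=b_0(y)+xb_1(y)$ satisfies $\oo_\gamma(b)=w(b)$, and the images of these elements fill $t^{q-1}k[[t]]$. It follows that $\Ker\gamma$ is generated by an element $a\in k[[x,y]]$ with $\ini_w(a)=x^2-\lambda^2y^q$, together with elements $a_i=z_i-g_i(x,y)$ with $w(g_i)\ge q+1$. It also follows that $\gamma(f)=\gamma(b^2)$ for some $b$ with $w(b)=\oo_\gamma(b)=n$. Since $w(f-b^2)\ge2n$, we can write
$$
f-b^2=ah+\sum_ia_ih_i,\qquad w(h),\,w(h_i)\ge2n-2q\ge n+q-1.
$$
By Lemma \ref{basic}, $J=(a,a_1,\dots,a_{d-1},b)\in\U(f)$. The element $a'$ attached to a value $\lambda'\ne\pm\lambda$ has $\oo_\gamma(a')=2q<n$, so $a'\notin J$. Hence we obtain infinitely many ideals.
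\end{proof}

\begin{cor}\label{mult}
If $\U(f)$ is finite, then $e\in\{2,3,5,7\}$. If moreover $e\ge5$, then $f$ is odd.
\end{cor}

\begin{proof}
If $e\ge4$ is even, apply Lemma \ref{smooth} with $j=1$. If $e\ge9$ is odd, choose variables such that $y^e$ occurs in $f$, and apply Lemma \ref{cusp} with $q=3$. Here $w(f)=2e$, and $\ini_w(f)$ is a multiple of $y^e$. The last assertion is Proposition \ref{odd}.
\end{proof}

\section{Hypersurfaces of dimension at least two}\label{dim2}

The goal of this section is the following.

\begin{thm}\label{high}
Let $d\ge2$. Then the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $\X_A$ is finite.
\item $A$ has finite CM-representation type.
\end{enumerate}
\end{thm}

We begin with the multiplicities $3$, $5$ and $7$. On $S=k[[x,y_1,\dots,y_d]]$ we use three systems of weights:
$$
\begin{array}{c|cccc}
&x&y_1&y_2&y_3,\dots,y_d\\\hline
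u&2&1&1&1\\
u'&2&1&2&2\\
v&4&2&3&4
\end{array}
$$
Consider a monomial of $u$-weight $U$, of degree $\sigma$ in $y_2$, and of degree $\tau$ in $y_3,\dots,y_d$. Its $u'$-weight is $U+\sigma+\tau$, and its $v$-weight is $2U+\sigma+2\tau$. The weights $v$ are those of Lemma \ref{cusp} for $q=3$, with $y_1$ in the role of $y$. Below, $c_i$ denotes a form of degree $i$ in $y_1,\dots,y_d$.

\begin{prop}\label{three}
If $d\ge2$ and $e=3$, then $\U(f)$ is infinite.
\end{prop}

\begin{proof}
By Proposition \ref{odd}, we are done if smooth arcs with $\oo_\gamma(f)$ finite and even exist in infinitely many directions. By Lemma \ref{zero}(2), this is the case if $\ini(f)$ has a simple irreducible factor. So we may assume $\ini(f)=x^3$. Then $4\le u(f)\le6$. If $u(f)$ is even, Lemma \ref{zero}(1) provides such arcs in general directions of the hyperplane $x=0$.

If $u(f)=5$, then $\ini_u(f)=xc_3+c_5$. When $c_3\ne0$, Lemma \ref{zero}(2) provides such arcs in every direction of that hyperplane on which $c_3$ does not vanish. When $c_3=0$, we may assume $c_5(1,0,\dots,0)=0$, since $d\ge2$. Then $u'(f)=6$, and Lemma \ref{smooth} applies with $j=2$ and $n=3$.
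\end{proof}

\begin{prop}\label{five}
If $d\ge2$ and $e\in\{5,7\}$, then $\U(f)$ is infinite.
\end{prop}

\begin{proof}
Assume the contrary, so that $f$ is odd. By Lemma \ref{zero}, $\ini(f)$ has no simple irreducible factor. Some irreducible factor has odd degree and odd exponent, and since $e\le7$ it is linear. So we may assume $x^3\mid\ini(f)$. Put $F=\ini_u(f)$. Since $u(f)>e$ is odd, $u(f)\ge e+2$.

Suppose that $u(f)\ge9$. After a linear change of the $y_i$ we have $F(x,y_1,0,\dots,0)\ne0$. This polynomial is then $\ini_v(f)$, and $v(f)=2u(f)\ge18$. Its monomials have odd degree in $y_1$, which contradicts Lemma \ref{cusp}.

Hence $e=5$ and $u(f)=7$. As $x^3\mid\ini(f)$, we have $F=xc_5+c_7$. As $F$ has no simple zero with $(y_1,\dots,y_d)\ne0$, we get $c_5=0$. Since $3\nmid7$, some irreducible factor of $c_7$ has exponent $\kappa\ne3$, and $\kappa\ne1$ for the same reason as before. We may assume that $(1,0,\dots,0)$ is a general point of this factor, so that $c_7$ has multiplicity $\kappa$ there. The monomials of $f$ with $U=7$ then satisfy $\sigma+\tau\ge\kappa\ge2$. Thus $8\le u'(f)\le2e=10$, and so $u'(f)=9$. In particular, the monomials of $f$ with $U=8$ satisfy $\sigma+\tau\ge1$.

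If $\kappa=2$, a linear change of $y_2,\dots,y_d$ makes $y_1^5y_2^2$ occur in $c_7$. Then $v(f)=16$ and $\ini_v(f)$ is a multiple of $y_1^5y_2^2$, contrary to Lemma \ref{cusp}.

If $\kappa\ge4$, then $T=\ini_{u'}(f)$ consists of monomials with $(U,\sigma+\tau)=(8,1)$ or $(9,0)$. If the first kind occurred, $T$ would have degree one in $y_2,\dots,y_d$, and hence a simple zero with $y_1=1$. So $T\in k[x,y_1]$, and the monomials of $f$ with $U=8$ satisfy $\sigma+\tau\ge2$. It follows that $v(f)=18$ and that $\ini_v(f)$ contains the monomials of $T$. These have odd degree in $y_1$, again contrary to Lemma \ref{cusp}.
\end{proof}

For double points we use the following known facts, all valid in every characteristic. See \cite{GK} for the classification of simple singularities to which they belong.
\begin{enumerate}[(F1)]
\item In suitable variables $f=x_1x_2+\dots+x_{2r-1}x_{2r}+g(y_1,\dots,y_s)$, where the quadratic part of $g$ is zero or the square of a variable \cite{GK,GP}.
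\item If $g$ defines a ring of finite CM-representation type, then so does $g+x_1x_2$, where $x_1,x_2$ are new variables \cite{Kn,So}.
\item A reduced $g\in k[[x,y]]$ defines a ring of finite CM-representation type if $\ord g=2$, or if $\ord g=3$ and $g\notin(x,y^2)^3$ for every choice of variables \cite{KS}.
\item Let $g\in k[[z,x,y]]$ define a normal double point. If it is rational, it has finite CM-representation type \cite{AV}. If not, then in suitable variables $g$ has order at least $4$ for the weights $(2,1,1)$, or at least $6$ for the weights $(3,2,1)$ \cite[\S24]{L}.
\end{enumerate}

\begin{prop}\label{two}
Let $d\ge1$ and $e=2$. If $\U(f)$ is finite, then $A$ has finite CM-representation type.
\end{prop}

\begin{proof}
Write $f$ as in (F1), and let $\C$ be the set of parameter ideals $J'$ of $k[[y_1,\dots,y_s]]$ with $g\in J'^2$. Since $f\notin\n^3$, each $(x_1,\dots,x_{2r})+J'S$ belongs to $\U(f)$. So $\C$ is finite.

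If $s=1$, this forces $g\ne0$. Thus for $s\le1$ the ring $A$ has type $(\mathrm A_n)$, and (F2)--(F4) apply. Let $s\ge2$. If $g=h^2h'$ with $h$ a nonunit, then all parameter ideals containing $h$ lie in $\C$. So $g$ is reduced. By (F2), it is enough to show that $g$ defines a ring of finite CM-representation type.

When the quadratic part of $g$ is nonzero, denote it by $z^2$. Let $P\in\mathbb P^{s-1}$ be a zero of the cubic part of $g$, and of $z$ if it is present. The linear forms vanishing at $P$ and all the quadratic forms together generate a member of $\C$. There are therefore only finitely many such $P$. Hence either $s=2$ and $\ord g\le3$, or $s=3$ and $\ord g=2$.

Let $s=2$. Since $(x,y^2)^3\subseteq(x-\lambda y^2,y^3)^2$ for all $\lambda\in k$, we conclude by (F3).

Let $s=3$. We may take $g$ monic quadratic in $z$ over $S_0=k[[x,y]]$. The normalization of $S_0[z]/(g)$ is Cohen--Macaulay, so it is free over $S_0$ with a basis $1,\theta$. Write $z=\alpha+\beta\theta$ and $\theta^2=\alpha'+\beta'\theta$ with coefficients in $S_0$. Then
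$$g=(z-\alpha)^2-\beta\beta'(z-\alpha)-\beta^2\alpha'.$$
If $\beta$ were a nonunit, all parameter ideals containing $(z-\alpha,\beta)$ would lie in $\C$. So $g$ defines a normal double point. In the two nonrational cases of (F4), $\C$ contains the ideals $(z,x-\lambda y,y^2)$, respectively $(z,x-\lambda y^2,y^3)$, for all $\lambda$. Hence the double point is rational, and we conclude by (F4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
The implication $(2)\Rightarrow(1)$ is \cite[Theorem 1.5]{GOTWY}. Assume (1). Then $e=2$ by Corollary \ref{mult} and Propositions \ref{three} and \ref{five}, and (2) follows from Proposition \ref{two}.
\end{proof}

\section{Plane curves with finitely many Ulrich ideals}\label{curves}

In this section and the next, $S=k[[x,y]]$. Here we prove one half of Theorem \ref{B}.

\begin{thm}\label{nec}
If $\X_A$ is finite, then $A$ has finite CM-representation type or $f$ is exceptional.
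\end{thm}

Let $G\in k[[y]][x]$ be a distinguished polynomial of degree $r$, that is, $G$ is monic and $G\equiv x^r\bmod y$. We call $G$ \emph{even} if $\ord G(\varphi)$ is even or infinite for all $\varphi\in yk[[y]]$.

Consider the roots $\zeta$ of $G$ in an algebraic closure of $k((y))$, counted with multiplicity. Let $N$ be the number of roots of order less than one, let $s$ be the sum of their orders, and put $\delta=N-s$. These roots are grouped by the edges of the Newton polygon. An \emph{edge $(N',s')$} accounts for $N'$ roots of order $s'/N'$, where $0<s'<N'$ are integers, and it contributes $N'-s'\ge1$ to $\delta$. For $c\in k$ put
$$
G_c=\prod_{\ord(\zeta/y-c)>0}\bigl(x-(\zeta/y-c)\bigr).
$$
By Hensel's lemma, $G_c$ is a distinguished polynomial over $k[[y]]$, and $\sum_c\deg G_c=r-N$.

\begin{lem}\label{even}
Let $G$ be even. Then $\delta\equiv r\bmod2$, every $G_c$ is even, and the following hold.
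\begin{enumerate}[\rm(1)]
\item $r\ne1$, and hence $r-N\ne1$.
\item If $r=2$, then $G=(x-\varphi)^2$ with $\varphi\in yk[[y]]$.
\item If $r=3$, then all roots have order $2/3$.
\item If $r=4$, then all roots have order at least $1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\psi\in yk[[y]]$ we have $\ord G(y(c+\psi))=r-\delta+\ord G_c(\psi)$, and $G_c=1$ for general $c$. This gives the first two assertions.

If $r=1$, then $N=\delta=0$, which is impossible. If $r=2$, then $N=0$, and one $G_c$ is again even of degree two. Iterating, we see that both roots agree with one power series to all orders. If $r=3$, then $\delta=1$ and $N\ne2$, so there is a single edge $(3,2)$. If $r=4$, then either $N=0$, or $\delta=2$ and $N=4$. In the latter case all roots have order $1/2$.
\end{proof}

We also need cusps having high contact with $f$. In the next two lemmas $w(x)=3$ and $w(y)=2$. For a unit $\psi\in k[[t]]$ define an arc by
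$$
\gamma_\psi(x)=\psi^2t^3,\qquad\gamma_\psi(y)=\psi t^2,
$$
and write $\oo_\psi$ for $\oo_{\gamma_\psi}$. The image of $\gamma_\psi$ is $k+t^2k[[t]]$. Its kernel is generated by an element $a_\psi$ with initial form $x^2-\psi(0)y^3$. The series $t^{-6}a_\psi(\xi^2t^3,\xi t^2)$ reduces to $\xi^3(\xi-\psi(0))$ modulo $t$, and it vanishes at $\xi=\psi$. So it is a unit multiple of $\xi-\psi$ in $k[[\xi-\psi(0),t]]$. Consequently
$$
\oo_{\psi'}(a_\psi)=6+\ord(\psi'-\psi)\quad\text{whenever }\psi'(0)=\psi(0).
$$

\begin{lem}\label{contact}
Let $j\ge1$ and $n\ge j+8$. Let $\Psi$ be a residue class of units modulo $t^j$ such that $\oo_\psi(f)\ge2n$ for all $\psi\in\Psi$. Call $\psi\in\Psi$ admissible if $\oo_\psi(f)=2n$ and, when $\ch k=2$, the term $t^{2n+1}$ does not occur in $\gamma_\psi(f)$. If the admissible $\psi$ meet infinitely many classes modulo $t^{j+1}$, then $\U(f)$ is infinite.
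\end{lem}

\begin{proof}
Let $\psi$ be admissible. Then $\gamma_\psi(f)$ is a square if $\ch k\ne2$, and it is $t^{2n}$ times a unit of $k+t^2k[[t]]$ if $\ch k=2$. So $f=\varepsilon b^2+a_\psi h$ with $\varepsilon$ a unit and $w(b)=\oo_\psi(b)=n$. For $\psi'=\psi+\lambda t^j$ with $\lambda\ne0$ we get
$$\oo_{\psi'}(h)\ge2n-6-j\ge n+2.$$
The coefficients of $\gamma_{\psi'}(h)$ are polynomials in $\lambda$, so the inequality persists for $\lambda=0$. By Lemma \ref{basic}, $(a_\psi,b)\in\U(f)$. If $\psi'\in\Psi$ and $\psi'\not\equiv\psi\bmod t^{j+1}$, then $\oo_\psi(a_{\psi'})=6+j<n$, so this ideal does not contain $a_{\psi'}$.
\end{proof}

\begin{lem}\label{square}
Suppose that $\U(f)$ is finite and $w(f)=21$. Let $\xi_0\in k^\times$, and suppose that $x^2-\xi_0y^3$ divides $\ini_w(f)$ with exponent one or two. Then $f$ is divisible by the square of a series $[2,3]$.
\end{lem}

\begin{proof}
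Write $f(\xi^2t^3,\xi t^2)=t^{21}H(\xi,t)$. Up to a unit, $H(\xi_0+X,t)$ is a distinguished polynomial $G\in k[[t]][X]$ of degree one or two. If $G$ is even, then $G=(X-\varphi)^2$ by Lemma \ref{even}, and $a_{\xi_0+\varphi}^2$ divides $f$.

Suppose instead that $\ord G(\varphi)$ is finite and odd for some $\varphi\in tk[[t]]$. For $j\ge0$ let $\omega_j$ be the order of $G(X+\varphi)$ when $X$ and $t$ have weights $j$ and $1$. Then $\omega_0=0$. Let $j$ be the least index with $\omega_j$ odd. As in the proof of Proposition \ref{odd}, $\omega_j\ge2j-1$. So $21+\omega_j=2n$ with $n\ge j+10$. We have
$$
H(\xi_0+\varphi+\lambda t^j+\mu t^{j+1},t)=t^{\omega_j}\bigl(P(\lambda)+(P_1(\lambda)+\mu P'(\lambda))t+\cdots\bigr)
$$
for polynomials $P\ne0$ and $P_1$, where $P'$ is the derivative of $P$. If $\ch k\ne2$ or $P'\ne0$, then Lemma \ref{contact} applies to the class of $\xi_0+\varphi$ modulo $t^j$, a contradiction.

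It remains to consider the case $P'=0$. Then $\deg G=2$, for otherwise $j=1$ and $P$ is linear. Thus $\omega_j\le2j$, so $\omega_j=2j-1$ and $\deg P\le1$. Hence $P$ is a nonzero constant. The term $X^2$ of $G$ shows that $\deg P_1=2$. Let $\lambda_0$ be a root of $P_1$. Then every element of the class of $\xi_0+\varphi+\lambda_0t^j$ modulo $t^{j+1}$ is admissible. Since $n\ge(j+1)+8$, this again contradicts Lemma \ref{contact}.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{nec}]
By Corollary \ref{mult} and Proposition \ref{two}, we may assume $e\in\{3,5,7\}$.

Let $e=3$. Lemma \ref{smooth} with $j=2$ shows that $f\notin(x,y^2)^3$ for every choice of variables. If $f$ is reduced, apply (F3). Otherwise $f=x^2h$ with $h\notin(x,y^2)$, and $f$ has the form $x^2y$.

From now on $e\in\{5,7\}$, so $f$ is odd. Let $x=0$ be a tangent line, say $x^r\mid\ini(f)$ and $x^{r+1}\nmid\ini(f)$. Then $f=f'\cdot\prod_\zeta(x-y\zeta)$, where $x\nmid\ini(f')$ and $G=\prod_\zeta(x-\zeta)$ is distinguished of degree $r$. Along the smooth arc $x=y\varphi(y)$, with $\varphi\in yk[[y]]$, the order of $f$ is $e+\ord G(\varphi)$. Hence $G$ is even.

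We read off factors of $f$ as follows. An edge $(N',s')$ of $G$ with coprime entries gives a factor $[N',N'+s']$. By Lemma \ref{even}, the remaining roots give a factor $x^2$ if $r-N=2$, and a factor $[3,8]$ if $r-N=3$. Here we have to replace $x$ by $x-\psi$ for some $\psi\in y^2k[[y]]$, which does not affect the form $[p,q]$ when $q<2p$.

\smallskip
\noindent(1) The case $e=5$.

Since $r\ne1$ for every tangent, the tangents have multiplicities $(3,2)$ or $(5)$. In the first case $f=y^2[3,5]$ in suitable variables, by Lemma \ref{even}. In the second case $\delta$ is odd and $N\ne4$, so $(N,s)$ is $(5,4)$, $(3,2)$, $(2,1)$ or $(5,2)$. The first three give $[5,9]$, $x^2[3,5]$ and $[2,3][3,8]$. In the last, the edges are $(5,2)$, or $(2,1)$ and $(3,1)$. These give $[5,7]$ and $[2,3][3,4]$.

\smallskip
\noindent(2) The case $e=7$.

For the weights $w(x)=3$, $w(y)=2$ we have
$$w(f)=14+\sum_\zeta\min\{1,2\ord\zeta\}.$$
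If $r\in\{2,4\}$, then all $\zeta$ have order at least $1/2$. So $w(f)=14+r$ and $x^ry^{7-r}$ occurs in $\ini_w(f)$, contrary to Lemma \ref{cusp}. Thus no tangent has multiplicity $1$, $2$ or $4$, which forces $r=7$. Now $\delta$ is odd and $N\ne6$, so $(N,s)$ is one of the nine pairs below.

The pairs $(7,6)$, $(4,3)$ and $(4,1)$ give $[7,13]$, $[4,7][3,8]$ and $[4,5][3,8]$.

For the pairs $(7,2)$ and $(5,2)$, the $N$ roots of order less than one have order at most $1/2$. Hence $y^9$, respectively $x^2y^7$, occurs in $\ini_w(f)$. These monomials have weights $18$ and $20$, contrary to Lemma \ref{cusp}.

For the pairs $(5,4)$ and $(3,2)$, some $G_c$ has degree $r'\in\{2,4\}$. After replacing $x$ by $x-cy^2$ we may assume $c=0$. By Lemma \ref{even}, $r'$ of the roots $y\zeta$ of $f$ have order at least $5/2$. The others have order at most $2$, and their orders add up to $13-2r'$. So $x^{r'}y^{13-2r'}$ occurs in the initial form of $f$ for the weights $(5,2)$. Its weight is $26+r'\ge28$, contrary to Lemma \ref{cusp} with $q=5$.

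For the pair $(2,1)$ we have $w(f)=21$, and $\ini_w(f)$ is a multiple of $x^5(x^2-\xi_0y^3)$ with $\xi_0\ne0$. This contradicts Lemma \ref{square}.

For the pair $(7,4)$, the possible sets of edges are
$$
\{(7,4)\},\quad\{(2,1),(5,3)\},\quad\{(4,2),(3,2)\},\quad\{(3,1),(4,3)\}.
$$
The first gives $[7,11]$. In the second and third $w(f)=21$. Lemma \ref{square} excludes the second, and shows that $f=[2,3]^2[3,5]$ in the third.

In the fourth, $f=[3,4][4,7]$ and $w(f)=20$, so $\ch k=2$ by Lemma \ref{cusp}. The Newton polygon of $f$ shows that
$$
f=c\,x^4y^4+(c_0x^7+c_1x^5y^3+c_2x^3y^6)+(\text{terms of weight}\ge22),\qquad cc_0\ne0.
$$
Writing $\xi=\psi(0)$ and using $\ch k=2$, we obtain
\begin{equation}\label{char2}
\gamma_\psi(f)=\xi^{12}\bigl(c\,t^{20}+(c_0\xi^2+c_1\xi+c_2)t^{21}\bigr)+\cdots.
\end{equation}
If $(c_1,c_2)\ne(0,0)$, the quadratic has a nonzero root, and Lemma \ref{contact} applies with $j=1$ and $n=10$. Hence $c_1=c_2=0$, and $f$ is exceptional.
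\end{proof}

\section{Ulrich ideals of the exceptional curves}\label{except}

If $f=gh$ with coprime nonunits $g,h$, then $(g,h)\in\U(f)$. We call such an ideal \emph{split}; these are the decomposable Ulrich ideals of \cite[Section 5]{I}. An exceptional series has at most two distinct irreducible factors. So the next theorem, together with Theorem \ref{nec} and \cite[Theorem 1.5]{GOTWY}, completes the proof of Theorem \ref{B}.

\begin{thm}\label{suf}
If $f$ is exceptional or $f=[3,5]$, then every member of $\U(f)$ is split.
\end{thm}

We begin with two lemmas.

\begin{lem}\label{prime}
An irreducible series of prime order $p$ has the form $[p,q]$ in suitable variables.
\end{lem}

\begin{proof}
Let $\oo$ be the valuation of the branch. Choose variables with $\oo(y)=p$, and subtract a series in $y$ from $x$ so that $q=\oo(x)$ is maximal. This is possible because the branch is singular. Then $p\nmid q$ and $q>p$. The Weierstrass polynomial in $x$ has degree $p$, and all its roots have order $q/p$.
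\end{proof}

\begin{lem}\label{table}
Let $f$ be $[3,5]$ or an exceptional series with $e\ge5$. Then $f$ is odd.

Let $e\ge5$, and let $x,y$ be arbitrary variables of $S$. Let $p\in\{2,3\}$ with $2p\le e$, let $q>p$ be prime to $p$, and put $w(x)=q$, $w(y)=p$. Then, up to a constant, $\ini_w(f)$ is either $y^L$ with $L$ odd, or an entry of the following table, in which the columns give $(p,q)$ and $B=x^p-cy^q$ with $c\in k^\times$. In the former case $L<3q$ if $p=2$.
$$
\begin{array}{l|cc|cccc}
f&(2,3)&(2,q),\ q\ge5&(3,4)&(3,5)&(3,7)&(3,8)\\\hline
{[5,9]}&x^5&&&&&\\
{[2,3][3,4]}&y^4B&&&&&\\
{[2,3][3,8]}&x^3B&x^3y^3&&&&\\
x^2[3,5]&x^5&x^2y^5&&&&\\
y^2[3,5]&x^3y^2,\ x^2y^3&x^2y^3&&&&\\
{[7,11]}&x^7&&x^7&&&\\
{[7,13]}&x^7&&x^7&x^7&&\\
{[4,5][3,8]}&x^3y^5&x^3y^5&x^3y^5&x^3y^5&x^3y^5&y^5B\\
{[4,7][3,8]}&x^7&x^3y^7&x^7&x^7&x^3y^7&y^7B\\
{[2,3]^2[3,5]}&x^3B^2&&x^7&y^6B&&\\
{[3,4][4,7]}&x^4y^4&&x^4B&x^4y^4&&
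\end{array}
$$
\end{lem}

\begin{proof}
Consider a branch of $f$ of multiplicity $p'$, and let $q'$ be its intersection number with $x=0$. If the branch is not tangent to $x=0$, then $q'=p'$. If it is tangent, then $q'$ is the second entry of its symbol, with two exceptions: $q'\in\{6,8\}$ for $[3,8]$, and $2\le q'\le\infty$ for a smooth branch, which always occurs twice. Adding up, we find that $L=\ord f(0,y)$ is odd or infinite. Since $x$ is arbitrary, $f$ is odd.

The initial form of the branch is $x^{p'}$, $B$ or $y^{q'}$, according as $q'/p'$ is greater than, equal to, or less than $q/p$. Multiplying these gives the table. Finally, let $p=2$ and suppose that every branch has $q'/p'<q/2$. The list in Definition \ref{exc} shows that $L\le7$ if $q=3$, that $L\le13$ if $q=5$, and that $L\le\max\{15,q+4\}$ if $q\ge7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suf}]
Let $J\in\U(f)$. For general generators $a,b$ of $J$ we have $2\ord a\le e$ and
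\begin{equation}\label{quad}
f=\alpha a^2+\beta ab+\varepsilon b^2,\qquad\varepsilon\text{ a unit}.
\end{equation}
The residues of $\alpha,\beta,\varepsilon$ in $k$ are determined by $f,a,b$. They define a quadratic form $\overline Q$. If $\overline Q$ has two distinct linear factors, then Hensel's lemma gives $f=\varepsilon(b-\tau_1a)(b-\tau_2a)$ with $\tau_1-\tau_2$ a unit, and $J$ is split.

First let $f=x^2y$ (compare \cite[Section 6]{I}). Then $a=0$ is smooth, and its valuation $\oo$ satisfies $2\oo(x)+\oo(y)=2\oo(b)$. So $\oo(y)$ is even and $\oo(x)=1$. Since $x^2=\partial f/\partial y\in J$, we have $\oo(b)\le2$. Hence $\oo(b)=\oo(y)=2$ and $J=(x^2,y)$.

In all other cases $f$ is odd. By \eqref{quad}, $f$ has finite even order on every branch of $a$, so $a$ has no smooth branch. As $\ord a\le3$, it is irreducible of order $p\in\{2,3\}$, and $2p\le e$. In particular $\U([3,5])=\emptyset$, and we may assume $e\ge5$.

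By Lemma \ref{prime}, we may choose new variables in which $a=[p,q]$ has initial form $a_0=x^p-y^q$ for the weights $w=(q,p)$. Let $\oo$ be the valuation of the branch $a=0$. Then $\oo(g)\ge w(g)$ for $g\ne0$, with equality if and only if $a_0\nmid\ini_w(g)$. Reducing $b$ modulo $a$ and rescaling, we may assume that $b_0=\ini_w(b)$ is a monomial of degree less than $p$ in $x$. Put
$$n=w(b)=\oo(b),\qquad M=w(f),\qquad F=\ini_w(f).$$
Then $M\le\oo(f)=2n$.

Since $a_0$ and $b_0$ are coprime, the relations among $a_0^2,a_0b_0,b_0^2$ are generated by the two obvious ones, and these lift to relations among $a^2,ab,b^2$. We may therefore arrange that each summand in \eqref{quad} has weight at least $M$. Taking components of weight $M$, we get
\begin{equation}\label{init}
F=\alpha_0a_0^2+\beta_0a_0b_0+\varepsilon_0b_0^2,
\end{equation}
where $\alpha_0,\beta_0,\varepsilon_0$ are the components of $\alpha,\beta,\varepsilon$ of weights $M-2pq$, $M-pq-n$ and $M-2n$. We go through the possibilities for $F$ in Lemma \ref{table}.

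\smallskip
\noindent(1) The case $M<2n$.

Here $a_0\mid F$, so $B=a_0$. If $F=x^3B^2$, then $f=[2,3]^2[3,5]$ with $\oo([3,5])=9$, so $\oo(f)$ is odd, which is absurd. Otherwise $F=a_0g_0$ for a monomial $g_0$, of weight $W$ say. The table gives
$$W-pq\in\{2,3\}\ \text{ for }p=2,\qquad W-pq\in\{4,3,-9,-3\}\ \text{ for }p=3.$$
As $\varepsilon_0=0$, we have $g_0=\alpha_0a_0+\beta_0b_0$, and so $\beta_0\ne0$. From $2n>M=pq+W$ we see that $\beta_0$ has weight $W-n<(W-pq)/2<p$. Thus $W=n$, and $\beta$ is a unit. Moreover $n>pq$, so $w(\alpha)\ge M-2pq>0$ and $\alpha\in\n$. Hence $\overline Q$ has distinct factors, and $J$ is split.

\smallskip
\noindent(2) The case $M=2n$.

Now $F$ has even weight, which leaves the following five possibilities.

(a) $F=x^py^L$ with $L\le q$ odd. Then $2n=p(q+L)$. If $L<q$, then $n<pq$, and \eqref{init} says that $F$ is a square, which is false. If $L=q$, then $b_0=y^q$, and $\overline Q(a_0,b_0)$ is a multiple of $x^py^q=(a_0+b_0)b_0$. So $J$ is split.

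(b) $p=2$, and $F=y^L$, or $q=3$ and $F=y^4B$. In both cases $n$ is odd, $n<3q$, the monomial $y^n$ occurs in $F$, and $\deg_xF\le2$. The weight $n-2q$ of $\beta_0$ is odd and less than $q$, so $\beta_0=0$. Comparing degrees in $x$ gives $\alpha_0=0$. But $x\mid b_0$ because $n$ is odd, so $x\mid F$, a contradiction.

(c) $(p,q)=(3,4)$, and $F=x^7$ or $x^4B$. Then $n=14$, $b_0=x^2y^2$, $\beta_0=0$ and $\alpha_0\in kx$. By \eqref{init}, $x^7$ and $xy^8$ have the same coefficient in $F$, a contradiction.

(d) $(p,q)=(3,5)$ and $F=x^4y^4$, so that $f=[3,4][4,7]$. Then $n=16$, $b_0=x^2y^2$, and $\alpha,\beta\in\n$. Hence $w(\beta ab)\ge34$. By \eqref{quad}, the component of $f$ of weight $33$ is $c\,ya_0^2$ plus a multiple of $b_0$, for some $c\in k$. Thus $x^6y$ and $y^{11}$ have the same coefficient in $f$. This is impossible, since $\ini(f)$ is a multiple of $x^7$ and $\ord f(0,y)=11$.

(e) $(p,q)=(2,3)$ and $F=x^4y^4$, so that $\ch k=2$ and $f$ is as in Definition \ref{exc}(4). Return to the variables of that definition. The branch $a=0$ is a cusp tangent to $x=0$. It is therefore parametrized by $\gamma_\psi$ with $t=y^2/x$ and $\psi=x^2/y^3$. By \eqref{char2} with $c_1=c_2=0$, the series $\gamma_\psi(f)$ has order $20$ and contains $t^{21}$. On the other hand $\gamma_\psi(f)=\gamma_\psi(\varepsilon)\gamma_\psi(b)^2$ with $\gamma_\psi(\varepsilon)\in k+t^2k[[t]]$, and in characteristic two such a product of order $20$ does not contain $t^{21}$. This contradiction finishes the proof.
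\end{proof}

\section{Hypersurfaces and semigroup rings without Ulrich ideals}\label{none}

We return to arbitrary $d\ge1$ and answer the question of existence.

\begin{thm}\label{empty}
The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $\X_A=\emptyset$.
\item $d=1$, and $A$ is a domain with value semigroup $\langle3,5\rangle$, $\langle5,7\rangle$, $\langle5,9\rangle$, $\langle7,11\rangle$ or $\langle7,13\rangle$.
\end{enumerate}
\end{thm}

\begin{proof}
$(2)\Rightarrow(1)$ This follows from Lemma \ref{prime} and Theorem \ref{suf}.

$(1)\Rightarrow(2)$ If $e=2$, then $\n\in\U(f)$. So $e\in\{3,5,7\}$ by Corollary \ref{mult}, and $d=1$ by Propositions \ref{three} and \ref{five}. Since there is no split ideal, $f$ is a unit times a power of an irreducible series. If $e\ge5$, then $f$ is exceptional by the proof of Theorem \ref{nec}, and (2) follows.

Let $e=3$. In suitable variables $f$ is $x^3$ or $[3,q]$. Unless $f=[3,5]$, we have $w_2(f)\in\{4,6\}$, and then $\U(f)\ne\emptyset$ by Lemma \ref{smooth}.
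\end{proof}

\begin{cor}\label{semi}
Let $K$ be any field, and let $1<p<q$ be coprime integers. Then $K[[t^p,t^q]]$ has no Ulrich ideal if and only if $(p,q)$ is $(3,5)$, $(5,7)$, $(5,9)$, $(7,11)$ or $(7,13)$.
\end{cor}

\begin{proof}
The ring is $K[[x,y]]/(f)$ with $f=x^p-y^q$. An equation as in Theorem \ref{isobe} remains valid over the algebraic closure of $K$. So Theorem \ref{empty} shows that there is no Ulrich ideal in the five cases.

In the other cases we exhibit $J=(a,b)$ satisfying the condition of Theorem \ref{isobe}. If $p$ is even take $(y,x^{p/2})$, and if $q$ is even take $(x,y^{q/2})$. Now let $p$ and $q$ be odd.

If $q>2p$, take $a=x-y^2$ and $b=y^p$. Then $f\equiv(1-y^{q-2p})b^2+p\,y^{2p-2}a\bmod a^2$, and $y^{2p-2}\in J$.

If $p\ge9$, take $a=y^2-x^3$ and $b=x^{(p-3)/2}y$. Then $J$ contains every element of order at least $p+2$ on the arc $(x,y)=(t^2,t^3)$, in particular $x^{p-3}$ and $y^{(q-1)/2}$. Hence $x^p=b^2-x^{p-3}a\in b^2+aJ$ and $y^q\in\n J^2$.

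The only remaining pair is $(7,9)$. Take $a=x^2-y^3$ and $b=xy^3$. Then $x^3=b+xa$ and $y^6=xb-y^3a$ lie in $J$. Hence $y^9=b^2-y^6a\in b^2+aJ$ and $x^7\in\n J^2$.
\end{proof}

We close with an example showing that Theorem \ref{high} does not extend to complete intersections. For $d=2$ it is a simple elliptic singularity of degree four, a case studied in \cite[Section 7]{OWY}.

\begin{ex}\label{ci}
Let $\ch k\ne2$ and $d\ge1$, and let $c_0,\dots,c_{d+1}\in k$ be distinct. Put
$$
T=k[[x_0,\dots,x_{d+1}]],\quad f_1=\sum_ix_i^2,\quad f_2=\sum_ic_ix_i^2,\quad A=T/(f_1,f_2).
$$
Then $\X_A$ consists of the $d+2$ ideals $I_j=(x_i\mid i\ne j)A$, but $A$ does not have finite CM-representation type.
\end{ex}

\begin{proof}
A Gorenstein complete local ring of finite CM-representation type is a hypersurface \cite{H}, which gives the last assertion.

Let $Q$ be generated by $d$ of the $d+1$ generators of $I_j$. The relation $\sum_{i\ne j}(c_i-c_j)x_i^2=0$ gives $I_j^2=QI_j$. The rings $A/Q$ and $A/I_j$ have lengths $4$ and $2$. So $I_j\in\X_A$ by \cite[Lemma 2.3]{GOTWY}.

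Conversely, let $I=J/(f_1,f_2)\in\X_A$. By \cite[Corollary 2.6]{GOTWY}, $I$ is minimally generated by $d+1$ elements and $T/J$ is Gorenstein. Thus $J$ has height $d+2$ and needs at most $d+3$ generators. Almost complete intersections are not Gorenstein \cite{Ku}, so $J$ is a parameter ideal of $T$. The surjection $J/J^2\to I/I^2$ of free $T/J$-modules then has a cyclic kernel. Hence $J^2$ contains an element $h$ of the form $f_1+gf_2$ or $f_2+gf_1$ with $g\in T$.

The partial derivatives of $h$ lie in $J$, and the quadratic part of $h$ involves all the variables except possibly one, say $x_j$. So $J$ contains $d+1$ elements with linear parts $x_i$ $(i\ne j)$. Modulo these elements, $T$ is a discrete valuation ring in which $f_1$ has order two. Since $I$ is not the maximal ideal, which needs $d+2$ generators, we conclude that $I=I_j$.
\end{proof}

\end{document}
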